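\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\Pal}{\mathtt{P}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Exchange and order in alternating subgroups]{Exchange and order in alternating subgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the alternating subgroup of a Coxeter group has the strong exchange property, and exactly when its strong order is graded. We also answer the five questions of Brenti, Reiner and Roichman on these groups.
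\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with a distinguished generator $s_0$. The elements of even length form the {\it alternating subgroup} $W^+$, which is generated by $R=\{s_0s: s\in S,\ s\neq s_0\}$. Brenti, Reiner and Roichman \cite{BRR} developed a Coxeter-like theory for $(W^+,R)$ in which {\it palindromes} take the place of reflections. Their Theorem~3.5.1 says that the set $\Pal_L(w)$ of palindromes shortening $w$ on the left obeys a strong exchange property and determines $w$, provided that $s_0$ is {\it evenly-laced}, that is, no edge of the Coxeter diagram at $s_0$ has an odd label. For arbitrary $s_0$ they raised five questions \cite[\S\S 2.5, 2.6]{BRR}.
\begin{enumerate}
\item[Q1.] Can $w$ be recovered from $\Pal_L(w)$?
\item[Q2.] Is the right weak order given by inclusion of the sets $\Pal_L(w)$?
\item[Q3.] Are the weak and strong orders graded by length?
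\item[Q4.] Is the weak order a meet-semilattice?
\item[Q5.] Is the strong order shellable?
\end{enumerate}
We find the exact range of validity of their theorem, and show that each of the five questions has a negative answer, already when $W$ is a symmetric group.

Section~\ref{general} sets up the notation and studies the effect of erasing $s_0$ from a word.

Section~\ref{exchange} contains the main result, Theorem~\ref{main}. If $s_0$ is not evenly-laced, then the strong exchange property holds {\it if and only if} all labels at $s_0$ are at most $3$ and the centralizer of $s_0$ is a standard parabolic subgroup. This condition can be read off the diagram, and it implies affirmative answers to Q1, Q2 and Q4. It covers the classical alternating group $\alt_n$ with $s_0=(1,2)$, which lies outside the scope of \cite[Theorem 3.5.1]{BRR}.

Section~\ref{strong} settles Q3 and Q5 for every irreducible Coxeter system and every $s_0$. Outside rank two and type $A_3$, the strong order is graded only when $s_0$ is evenly-laced (Theorem~\ref{graded}).

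Section~\ref{weak} gives the counterexamples to Q1, Q2 and Q4. For $W=\sym_n$ with $n\geq7$, each of these three questions has an affirmative answer exactly when $s_0$ is a leaf. For Q2 and Q4 we treat all connected simply-laced diagrams without triangles. We do not classify the pairs $(W,s_0)$ with these three properties in general.

\tableofcontents

\section{The general case}\label{general}

We use the standard theory of Coxeter groups as in \cite{BB,Humphreys}. Write $m(s,t)$ for the order of $st$; the words {\it even} and {\it odd} refer to finite labels only. Let $\ell$ be the length function, $\T$ the set of reflections and $\leq$ the Bruhat order of $(W,S)$. Let $w_0(J)$ be the longest element of a finite parabolic subgroup $W_J$. Put
$$
\bar S=S\setminus\{s_0\},\qquad K=\{s\in S: m(s_0,s)=2\}.
$$
{\it Descent} means right descent unless stated otherwise. If $J$ consists of descents of $w$, then $W_J$ is finite and $w=w'w_0(J)$ with lengths adding.

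\subsection{Length and palindromes}

Let $\nu(w)$ be the least number of letters from $\bar S$ in an $S$-word for $w\in W$, and call a word attaining this minimum {\it tight}. We recall some facts from \cite[\S\S 2.2, 2.3]{BRR}. On $W^+$, the function $\nu$ is the word length with respect to $R\cup R^{-1}$. It is subadditive, and $\nu(s_0w)=\nu(w)=\nu(ws_0)$. Every element has a tight reduced word, and $\nu$ is weakly increasing in the Bruhat order.

A {\it palindrome} is an element of $W^+$ having an $(R\cup R^{-1})$-word of odd length equal to its own reverse. Let $\Pal_L(w)$ be the set of palindromes $p$ with $\nu(pw)<\nu(w)$. For evenly-laced $s_0$, \cite[Theorem 3.5.1]{BRR} asserts the following for all $w\in W^+$.
\begin{enumerate}
\item[(a)] $|\Pal_L(w)|=\nu(w)$.
\item[(b)] ({\it Strong exchange}) For every shortest $(R\cup R^{-1})$-word $r_1\cdots r_k$ for $w$, the set $\Pal_L(w)$ consists of the palindromes $p_i=r_1^{-1}\cdots r_i^{-1}\cdots r_1^{-1}$, $1\leq i\leq k$.
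\item[(c)] $\Pal_L(w)$ determines $w$.
\end{enumerate}
For any $s_0$ the $p_i$ lie in $\Pal_L(w)$, and they are distinct, since $p_i=p_j$ would make $w=p_i^{-1}p_jw$ a product of $k-2$ generators \cite[\S2.5]{BRR}. Hence (a) and (b) are always equivalent.

\begin{defn}
For $w\in W$ let $N(w)=\{t\in\T:\nu(tw)<\nu(w)\}$.
\end{defn}

Note that $N(ws_0)=N(w)$ and $N(s_0w)=s_0N(w)s_0$. When $s_0$ is not evenly-laced, the set of palindromes is $s_0\T=\T s_0$ by \cite[\S2.5]{BRR}, so that
\begin{equation}\label{PN}
\Pal_L(w)=s_0N(w)\qquad\text{for } w\in W^+.
\end{equation}

To the $i$th letter of an $S$-word $a_1\cdots a_k$ for $w$ we attach the reflection $a_1\cdots a_i\cdots a_1$. Left multiplication by this reflection deletes the letter.

\begin{lemma}\label{attached}
In a tight word for $w$, the reflections attached to the letters from $\bar S$ are $\nu(w)$ distinct elements of $N(w)$. In a reduced word for $w$, every element of $N(w)$ is attached to exactly one letter.
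\end{lemma}
\begin{proof}
Deleting a letter of $\bar S$ from a tight word lowers $\nu$. If two such letters carried the same reflection, both could be deleted without changing $w$. For the second assertion, $t\in N(w)$ forces $tw<w$, by the monotonicity of $\nu$.
\end{proof}

\subsection{Weak and strong orders}\label{orders}

Identify $W^+$ with the set of cosets $[w]=\{w,ws_0\}$. The left and right orders of \cite[\S2.6]{BRR} are isomorphic under inversion, so we consider only the right ones. The {\it weak order} is given by
$$
[u]\leq_{RW}[w]\iff \nu(u)+\nu(u^{-1}w)=\nu(w).
$$
We also write $u\leq_{RW}w$ for this relation. The {\it strong order} is generated by the steps from $w\in W^+$ to $wp$, where $p$ is a palindrome and $\nu(wp)>\nu(w)$.

Write $[w]\to[tw]$ whenever $t\in\T$ and $\nu(tw)>\nu(w)$, and let $\preceq$ be the order generated by these arrows. It is defined for every $s_0$, and it {\it is} the strong order when $s_0$ is not evenly-laced. Every cover in the weak order is an arrow.

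Suppose $s_0\in J\subseteq S$ and $w\in W_J$. Then $\nu(w)$ can be computed in $W_J$, and $N(w)\subseteq W_J$ by Lemma~\ref{attached}. So $N(w)$ and the order ideals below $[w]$, for both $\leq_{RW}$ and $\preceq$, are the same in $W_J$ as in $W$. We may therefore look for counterexamples inside parabolic subgroups.

\subsection{Erasing the distinguished generator}

\begin{defn}
The {\it projection} of an $S$-word is obtained by erasing all letters $s_0$. A word is {\it good} if both it and its projection are reduced.
\end{defn}

Factors of good words are good. The Demazure product $*$ makes $W$ a monoid, presented by the braid relations and $s*s=s$. Erasing $s_0$ respects these relations, and so defines a homomorphism
$$
\pi:(W,*)\longrightarrow(W_{\bar S},*).
$$
This is the parabolic map of Billey, Fan and Losonczy \cite{BFL}. In type $A$, the idea of comparing $W^+$ with $W_{\bar S}$ goes back to the length-preserving covering map $\alt_{n+1}\to\sym_n$ of Regev and Roichman \cite{RR}.

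The Demazure product of a word with $k$ letters has length at most $k$, with equality exactly when the word is reduced. Consequently
\begin{equation}\label{lower}
\nu(w)\geq\ell(\pi(w)),\quad\text{with equality if and only if $w$ has a good word.}
\end{equation}
In the case of equality, the good words for $w$ are its tight reduced words, and their projections are reduced words for $\pi(w)$.

\begin{lemma}\label{tight}
Any word whose projection is reduced is tight.
\end{lemma}
\begin{proof}
For a reduced word this follows from \eqref{lower}. Otherwise let $a\mathbf vb$ be a shortest non-reduced factor, so that $a\mathbf v$ and $\mathbf vb$ are reduced words for the same element. The words $a\mathbf vb$, $a\mathbf v$ and $\mathbf vb$ have the same Demazure product, hence so do their projections. These projections are reduced, so they have the same length, and $a=b=s_0$. Deleting $a$ and $b$ changes neither the element nor the projection, and we finish by induction.
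\end{proof}

\section{The case of a parabolic centralizer}\label{exchange}

\subsection{The strong exchange property}

Let $\OO$ be the component of $s_0$ in the graph formed by the odd-labelled edges of the diagram. Its nodes are the generators conjugate to $s_0$. When $\OO$ is a tree we root it at $s_0$, and write $p(s)$ for the parent of a node $s\neq s_0$.

\begin{theorem}\label{main}
Assume that $s_0$ is not evenly-laced. The following are equivalent.
\begin{enumerate}
\item[(i)] Properties {\rm (a), (b), (c)} hold for all $w\in W^+$.
\item[(ii)] The strong exchange property {\rm (b)} holds for all $w\in W^+$.
\item[(iii)] Every element of $W$ has a good word.
\item[(iv)] One has $m(s_0,s)\leq3$ for all $s$, and the centralizer of $s_0$ is $W_{K\cup\{s_0\}}$.
\item[(v)] One has $m(s_0,s)\leq3$ for all $s$, and $\OO$ is a tree. Moreover, if $s\in\OO$ has parent $p$ and $t\in S$ has $m(s,t)$ even, then $m(s,t)=2$ and either
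\begin{enumerate}
\item[$\bullet$] $m(p,t)=2$, or
\item[$\bullet$] $t$ is the parent of $p$ and $m(t,p)=m(p,s)=3$.
\end{enumerate}
\end{enumerate}
When these conditions hold, the weak order is a meet-semilattice, and $u,w\in W^+$ satisfy $u\leq_{RW}w$ if and only if $\Pal_L(u)\subseteq\Pal_L(w)$.
\end{theorem}

\begin{corollary}\label{finitelabels}
Let $(W,S)$ be irreducible with no label $\infty$. Then {\rm (a), (b), (c)} hold for all $w\in W^+$ if and only if $s_0$ is evenly-laced, or $W$ has type $A$ and $s_0$ is a leaf.
\end{corollary}

Indeed, a leaf in type $A$ satisfies (v), and the converse is Lemma~\ref{path} below. With infinite labels there are many more examples. For instance, take any rooted tree with all labels $3$. Give the label $2$ to each non-adjacent pair of nodes in which one is an ancestor of the other, and the label $\infty$ to all remaining pairs. The result satisfies (v).

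The rest of this section proves Theorem~\ref{main}. By \eqref{PN} and the equivalence of (a) and (b), condition (ii) says that
\begin{equation}\label{count}
|N(w)|=\nu(w)\qquad\text{for all }w\in W.
\end{equation}

\begin{proof}[Proof that {\rm(ii)} and {\rm(iii)} are equivalent]
Assume \eqref{count}. We show by induction on its length that every tight word has a reduced projection. If the word is not reduced, the deletion condition removes two letters, and by tightness both are $s_0$. If it is a reduced word for $w$ containing a letter $s_0$, then the reflection $t$ attached to that letter is not in $N(w)$, by Lemma~\ref{attached} and \eqref{count}. So $\nu(tw)\geq\nu(w)$, and deleting the letter leaves a tight word. In both cases induction applies. A reduced word without $s_0$ is its own projection. Thus every tight reduced word is good.

Conversely, take a good word for $w$. Deleting a letter $s_0$ leaves a tight word by Lemma~\ref{tight}, so the reflection attached to that letter is not in $N(w)$. Now Lemma~\ref{attached} gives \eqref{count}.
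\end{proof}

\subsection{The centralizer of $s_0$}

We work in the geometric representation, with simple roots $\alpha_s$ and invariant form $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. Thus $s$ is a descent of $w$ if and only if $w\alpha_s<0$. Write $\alpha_0=\alpha_{s_0}$ and let $Z$ be its stabilizer. Then $Z\supseteq W_K$, and the centralizer of $s_0$ is $\langle s_0\rangle\times Z$. So the second condition in (iv) says that $Z=W_K$.

\begin{proof}[Proof that {\rm(iii)} implies {\rm(iv)}]
If $m(s_0,a)\geq4$, the element $as_0a$ has only one reduced word, and it is not good. So all labels at $s_0$ are at most $3$.

Suppose $z$ is a shortest element of $Z\setminus W_K$, and let $a$ be the first letter of a tight reduced word for $z$. Then $a\neq s_0$ because $z^{-1}\alpha_0>0$, and $a\notin K$ by minimality. Hence $m(s_0,a)=3$. The element $s_0z=zs_0$ is longer than $z$, so it has both $s_0$ and $a$ as left descents. Write $s_0z=s_0as_0y$ with lengths adding. Then $z=as_0y$, and $zs_0=as_0ay$ gives $ys_0=ay>y$. Therefore
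$$
\pi(z)=a*\pi(y)=\pi(ay)=\pi(ys_0)=\pi(y).
$$
But $\nu(y)=\nu(az)=\nu(z)-1$, so equality in \eqref{lower} fails for $z$.
\end{proof}

Centralizers of reflections were described by Brink \cite{Brink96}, with refinements by Allcock \cite{Allcock}. The equivalence of (iv) and (v) belongs to that circle of ideas. We prove it directly, because we also need some information about coset representatives.

For $s\neq t$ with $m(s,t)$ finite, put $c(s,t)=w_0(\{s,t\})s$. If $m(s,t)$ is even, this element fixes $\alpha_s$. If $m(s,t)$ is odd, it sends $\alpha_s$ to $\alpha_t$ and has inverse $c(t,s)$. The following is a special case of a factorization of Deodhar \cite{Deodhar}.

\begin{lemma}\label{factor}
If $g\alpha_s=\alpha_0$ and $t$ is a descent of $g$, then $m(s,t)$ is finite and $g=g'c(s,t)$ with lengths adding.
\end{lemma}
\begin{proof}
The element $gs=s_0g$ is longer than $g$, so it has both $s$ and $t$ as descents.
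\end{proof}

If $Z=W_K$ and $s\in\OO$, then $\{g:g\alpha_s=\alpha_0\}$ is a coset $W_Kg_s$, where $g_s$ denotes its shortest element. This is the only element of the coset with no left descent in $K$.

\begin{proposition}\label{tree}
Conditions {\rm(iv)} and {\rm(v)} are equivalent. When they hold, $p(s)$ is a descent of $g_s$ for every $s\in\OO\setminus\{s_0\}$.
\end{proposition}
\begin{proof}
Assume (iv), and let $s\in\OO$.

\smallskip\noindent{\bf Step 1: the descents of $g_s$.}
Let $t$ be a descent of $g_s$, and factor $g_s=g'c(s,t)$ by Lemma~\ref{factor}. If $m(s,t)$ were even, then $g'\alpha_s=\alpha_0$, against minimality. So $m(s,t)$ is odd, and $g'=g_t$ since $g'$ has no left descent in $K$.

Suppose $g_s$ has two descents $t,t'$. Then $J=\{s,t,t'\}$ consists of descents of $g_ss=s_0g_s$, so it has type $A_3$ or $H_3$, with $s$ in the middle. In both cases $w_0(J)\alpha_s=-\alpha_s$. Then $g_ssw_0(J)$ sends $\alpha_s$ to $\alpha_0$ and is shorter than $g_s$, a contradiction. Thus for $s\neq s_0$ the element $g_s$ has exactly one descent. Call it $p(s)$; Step 2 shows that this agrees with our earlier notation.

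\smallskip\noindent{\bf Step 2: odd labels.}
Let $t\neq s$ have $m(s,t)$ odd, and suppose that $t$ is not a descent of $g_s$. Put $g=g_sc(s,t)^{-1}$, so that $g\alpha_t=\alpha_0$. If $k\in K$ were a left descent of $g$, the positive root $g_s^{-1}\alpha_k$ would be made negative by $c(s,t)$. It would then be a root of $W_{\{s,t\}}$ orthogonal to $\alpha_s$, and there is no such root. Hence $g=g_t$. Also $g\alpha_s=-g_ss\alpha_t<0$, so $p(t)=s$.

Every edge of $\OO$ therefore has the form $\{s,p(s)\}$. Since $\ell(g_{p(s)})<\ell(g_s)$, the graph $\OO$ is a tree with parent function $p$.

\smallskip\noindent{\bf Step 3: even labels.}
Let $s\neq s_0$ and $p=p(s)$, and let $m(s,t)$ be even. By Step 1, $g_s\alpha_t>0$. Let $\gamma$ be the positive root of $W_{\{s,t\}}$ orthogonal to $\alpha_s$. The reflection in $g_s\gamma$ lies in $Z=W_K$, so $g_s\gamma$ does not involve $\alpha_0$. Since $g_s\alpha_s=\alpha_0$, this forces $\gamma=\alpha_t$. Thus $m(s,t)=2$, and $g_st=kg_s$ with $k\in W_K$. Comparing lengths gives $k\in K$.

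Now $g_sst=s_0kg_s$ has length $\ell(g_s)+2$, so $J=\{s,t,p\}$ consists of descents of it. Write $g_sst=g'w_0(J)$ with lengths adding. If $m(p,t)\neq2$, then $J$ has type $A_3$, $B_3$ or $H_3$, with $p$ in the middle. In the last two types $w_0(J)\alpha_s=-\alpha_s$, so $g'\alpha_s=\alpha_0$, against minimality. In type $A_3$ one has $w_0(J)=ptsp\cdot st$ and $c(s,p)=sp$. Hence $g_p=g'pt$ with lengths adding, and $t$ is the parent of $p$. This proves (v).

\smallskip
Conversely, assume (v). Define $h_{s_0}=e$ and $h_s=h_{p(s)}c(s,p(s))$. We claim that
\begin{equation}\label{slide}
h_sth_s^{-1}\in K\qquad\text{whenever }s\in\OO\text{ and }m(s,t)=2.
\end{equation}
This is clear for $s=s_0$, and we induct on the depth of $s$. Put $p=p(s)$. If $m(p,t)=2$, then $h_sth_s^{-1}=h_pth_p^{-1}$. Otherwise $h_s=h_t\,ptsp$, and $ptsp$ conjugates $t$ to $s$, so $h_sth_s^{-1}=h_tsh_t^{-1}$. In either case induction gives \eqref{slide}.

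Next we show, by induction on $\ell(g)$, that $g\alpha_s=\alpha_0$ implies $g\in W_Kh_s$. If $g=e$ then $s=s_0$. Otherwise write $g=g'c(s,t)$ by Lemma~\ref{factor}. If $m(s,t)$ is odd, then $g'\in W_Kh_t$, and $h_tc(s,t)=h_s$ because one of $s,t$ is the parent of the other. If $m(s,t)$ is even, then it equals $2$, and $g=g't\in W_Kh_st=W_Kh_s$ by \eqref{slide}. Taking $s=s_0$ gives $Z=W_K$.
\end{proof}

\begin{lemma}\label{path}
Assume {\rm(iv)}. If $J\ni s_0$ spans a connected subdiagram with no label $\infty$, then $J$ has type $A$, with $s_0$ at one end.
\end{lemma}
\begin{proof}
Condition (iv) passes to $W_J$, since $W_K\cap W_J=W_{K\cap J}$. So we may take $J=S$ and use (v). Let $s$ be a child of $p$, and suppose $p$ has a neighbor $t\neq s$ in the diagram that is not its parent. By (v), $m(s,t)$ is not even. It is therefore odd, and $t$ is a child of $s$. As $\OO$ is a tree, $m(t,p)$ is even. It is also greater than $2$, which contradicts (v) at the node $t$.

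Hence $\OO$ is a path starting at $s_0$, and only its last node could lie on a further edge of the diagram. Such an edge would have an even label, which (v) excludes. So the path is the whole diagram. Its labels are all $3$, by (v) applied to the pairs of nodes at distance two and by the bound on the labels at $s_0$.
\end{proof}

\subsection{Constructing good words}

Throughout this subsection we assume (iv), and we deduce (iii). The method is to apply a word and its projection to the same simple root, and to examine the first moment at which the results differ.

The first lemma is a known property of elementary roots, due to Brink \cite{Brink98}. We derive it from the fact that every nonzero coefficient of a positive root is at least $1$ \cite[\S2]{Brink98}.

\begin{lemma}\label{small}
Suppose $w=yx$ with lengths adding, $x\alpha_s>0$ and $w\alpha_s<0$. Then the support of $x\alpha_s$ contains no pair $a,b$ with $m(a,b)=\infty$.
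\end{lemma}
\begin{proof}
Apply the letters of a reduced word for $x$ to $\alpha_s$ one at a time, and suppose such a pair first appears when $b$ is applied to the positive root $\beta=x'\alpha_s$. The support of $\beta$ contains $a$ but not $b$, so $B(\beta,\alpha_b)\leq-1$. Hence infinitely many roots are nonnegative combinations of $\beta$ and $\alpha_b$. The element $wx'^{-1}$ makes both $\beta$ and $\alpha_b$ negative. It thus makes infinitely many positive roots negative, which is impossible.
\end{proof}

\begin{lemma}\label{parent}
Let $s\in\bar S$ and $x\in W$. Suppose $\beta=x\alpha_s$ is a positive root with $B(\alpha_0,\beta)\neq0$, whose support lies in $\bar S$ and carries no label $\infty$. Then $s\in\OO$, and $x\alpha_{p(s)}$ is either negative or equal to $\alpha_0$.
\end{lemma}
\begin{proof}
The support of $\beta$ is connected and contains a neighbor of $s_0$. By Lemma~\ref{path}, together with $s_0$ it forms a path $s_0,s_1,\ldots,s_j$ of type $A$. Writing $\alpha_i=\alpha_{s_i}$, we get
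$$
\beta=\alpha_1+\cdots+\alpha_j=q\alpha_0,\qquad\text{where } q=(s_j\cdots s_2)\,s_0s_1 .
$$
So $s\in\OO$ and $x=qzg_s$ for some $z\in W_K$. Put $p=p(s)$. The root $-g_s\alpha_p$ is positive by Proposition~\ref{tree}. Since $B(-g_s\alpha_p,\alpha_0)=-B(\alpha_p,\alpha_s)>0$, its coefficient of $\alpha_0$ is positive. The root $\delta=-zg_s\alpha_p$ has the same coefficient of $\alpha_0$, so it is positive too, and $x\alpha_p=-q\delta$.

The positive roots made negative by $q$ are $\alpha_0+\alpha_1$ and the sums $\alpha_1+\cdots+\alpha_i$ for $1\leq i\leq j$. Hence either $q\delta>0$, or $\delta=\alpha_0+\alpha_1$ and $q\delta=-\alpha_0$.
\end{proof}

\begin{lemma}\label{key}
Let $\mathbf v$ be a good word for $v$, and let $s\in\bar S$ be a descent of $\pi(v)$ but not of $v$. Then $s\in\OO$, and the following hold for $p=p(s)$.
\begin{enumerate}
\item[(1)] $p$ is a descent of $v$.
\item[(2)] If $p\neq s_0$, then $\mathbf v$ has a suffix $\mathbf u$, with product $u$, such that $\mathbf us$ is good and $p$ is a descent of $\pi(us)$.
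\end{enumerate}
\end{lemma}
\begin{proof}
We have $v\alpha_s\neq\pi(v)\alpha_s$. Consider the shortest suffix of $\mathbf v$ that acts on $\alpha_s$ differently from its projection. It has the form $s_0\mathbf x$, where the product $x$ of $\mathbf x$ satisfies
$$
\beta:=x\alpha_s=\pi(x)\alpha_s,\qquad B(\alpha_0,\beta)\neq0 .
$$
The root $\beta$ is supported on $\bar S$, and it is positive because $\mathbf xs$ is reduced. Lemma~\ref{small}, applied to $\pi(v)$ and its suffix $\pi(x)$, shows that the support carries no label $\infty$. So Lemma~\ref{parent} applies to both $x$ and $\pi(x)$. Applied to $x$, it shows that $s\in\OO$ and that $p$ is a descent of $x$ or of $s_0x$. This gives (1).

If $p\neq s_0$, then $\pi(x)\alpha_p\neq\alpha_0$, so $p$ is a descent of $\pi(x)$. Let $\mathbf u$ be the longest suffix of $\mathbf v$ with $\pi(u)\alpha_s>0$. It contains $\mathbf x$, and $\mathbf us$ is good. It is preceded in $\mathbf v$ by a letter $t\in\bar S$ with $\pi(u)\alpha_s=\alpha_t$. Thus $\pi(us)=\pi(u)s=t\pi(u)$ has $\pi(x)$ as a suffix, which gives (2).
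\end{proof}

\begin{proof}[Proof that {\rm(iv)} implies {\rm(iii)}]
Let $w\neq e$, and assume that all shorter elements have good words. Choose a descent $s$ of $w$ such that no proper ancestor of $s$ is a descent of $w$; here generators outside $\OO$ have no ancestors. Let $\mathbf v$ be a good word for $v=ws$. We claim that $\mathbf vs$ is good. If not, then $s\in\bar S$ is a descent of $\pi(v)$, and Lemma~\ref{key} applies. Put $p=p(s)$.

\smallskip\noindent{\bf Case 1: $p\neq s_0$.}
Take $\mathbf u$ as in part (2). The good word $\mathbf us$ is a suffix of a reduced word for $w$, so $p$ is not a descent of $us$. But $p$ is a descent of $\pi(us)$. By part (1), the parent of $p$ is a descent of $us$, and hence of $w$. This contradicts the choice of $s$.

\smallskip\noindent{\bf Case 2: $p=s_0$.}
By part (1), $v'=vs_0$ is shorter than $v$. It has a good word, and $s$ is a descent of $\pi(v')=\pi(v)$. Since $s_0$ is not a descent of $v'$, part (1) forces $s$ to be a descent of $v'$. So $w$ has a reduced word ending in $ss_0s=s_0ss_0$, again contradicting the choice of $s$.
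\end{proof}

\subsection{The weak order revisited}

We now know that (ii)--(v) are equivalent, and (i) trivially implies (ii). It remains to deduce from (ii) the two assertions about the weak order, since (c) then follows by antisymmetry. The arguments follow the classical ones in \cite[\S\S3.1, 3.2]{BB}.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Concatenating tight words and using Lemma~\ref{attached} and \eqref{count}, we get
\begin{equation}\label{cocycle}
N(w)=N(u)\sqcup uN(u^{-1}w)u^{-1}\qquad\text{whenever }u\leq_{RW}w.
\end{equation}
In particular $N(u)\subseteq N(w)$. Conversely, suppose $N(u)\subseteq N(w)$ and $\nu(u)>0$. Replacing $u$ by $us_0$ if necessary, write $u=u's$ with $s\in\bar S$ and $\nu(u')=\nu(u)-1$. By induction, $u'\leq_{RW}w$. The reflection $u'su'^{-1}$ lies in $N(w)\setminus N(u')$, so $s\in N(u'^{-1}w)$ by \eqref{cocycle}. Hence $\nu(u^{-1}w)\leq\nu(w)-\nu(u)$, and $u\leq_{RW}w$.

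For the meet, let $z$ be a common lower bound of $x$ and $y$ with $\nu(z)$ maximal. We show by induction on $\nu(x)$ that every common lower bound $u$ lies below $z$. We may assume $\nu(u)>0$, and choose a reflection $r\in\bar S\cup s_0\bar Ss_0$ with $r\leq_{RW}u$. Note that $r\leq_{RW}w$ means $r\in N(w)$.

Suppose $r\notin N(z)$. Then \eqref{cocycle} gives $\nu(z^{-1}rx)<\nu(z^{-1}x)$. The factorization $x=(rz)(z^{-1}rx)$ now forces $\nu(rz)=\nu(z)+1$ and $rz\leq_{RW}x$. Likewise $rz\leq_{RW}y$, contradicting maximality. So $r\leq_{RW}z$.

For any $w\geq_{RW}r$, subadditivity of $\nu$ shows that $v\leq_{RW}rw$ if and only if $r\leq_{RW}rv\leq_{RW}w$. Thus $ru$ and $rz$ are common lower bounds of $rx$ and $ry$, and $\nu(rz)$ is maximal among these. By induction $ru\leq_{RW}rz$, whence $u\leq_{RW}z$.
\end{proof}

\section{The strong order}\label{strong}

\subsection{Gradedness and shellability}

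Call an order on $W^+$ {\it graded} if $\nu$ increases by one along every cover. The weak order has this property by definition. If the strong order does not, then one of its lower intervals has maximal chains of different lengths, since every $w$ is reached from $e$ by a chain of length $\nu(w)$.

\begin{theorem}\label{graded}
Let $(W,S)$ be irreducible.
\begin{enumerate}
\item[(i)] The strong order is graded if and only if $s_0$ is evenly-laced, or $|S|=2$, or $W$ has type $A_3$.
\item[(ii)] All of its intervals are pure and shellable if and only if $s_0$ is evenly-laced, or $|S|=2$, or $W$ has type $A_3$ and $s_0$ is a leaf.
\end{enumerate}
\end{theorem}

Components of the diagram not containing $s_0$ contribute their Bruhat orders as direct factors, so (i) decides gradedness for reducible systems as well.

For evenly-laced $s_0$, the strong order is graded and shellable by \cite[\S3.6]{BRR}. If $|S|=2$ and the label is odd, every element of $W^+$ is a palindrome. The strong order is then the ordinal sum of the level sets of $\nu$, which is graded and shellable. The theorem therefore follows from Example~\ref{A3} and Proposition~\ref{gap}.

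\begin{example}\label{A3}
Let $W=\sym_4$. Record a coset $[w]$ by the two entries of $w$ in the positions fixed by $s_0$. Two distinct pairs are related by a reflection when they differ in just one place or are reverses of each other. The values of $\nu$ are as follows.
$$
\begin{array}{c|c|c|c|c}
 &0&1&2&3\\ \hline
s_0=(1,2)&34&14,\,24,\,43&13,\,23,\,41,\,42&12,\,21,\,31,\,32\\
s_0=(2,3)&14&12,\,24,\,13,\,34&21,\,42,\,31,\,43,\,23,\,32&41
\end{array}
$$
Only an arrow from level $1$ to level $3$ could violate gradedness.

In the first row these arrows are $14\to12$ and $24\to21$, and they factor through $13$ and $23$. Every element of level $2$ lies above $43$. So the open intervals of rank three are connected, and all intervals are shellable.

In the second row there are no such arrows. However, the open interval from $14$ to $41$ consists of two disjoint $4$-cycles, on $\{12,24,21,42\}$ and on $\{13,34,31,43\}$, so it is not shellable. Note also that $23$ and $41$ are maximal in both the weak and the strong order. Thus even the weak order can have maximal elements of different lengths.
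\end{example}

\subsection{Covers that skip a level}

\begin{lemma}\label{cover}
Suppose $y\in\T x$ and $\nu(y)=\nu(x)+2$. If $xs_0\not<y$, then $[y]$ covers $[x]$ in $\preceq$.
\end{lemma}
\begin{proof}
Otherwise $[x]\to[ty]\to[y]$ for some $t\in\T$, and $t'ty\in[x]$ for some $t'\in\T$. Monotonicity of $\nu$ gives $t'ty<ty<y$. Since $\ell(x)$ and $\ell(y)$ have opposite parity, $t'ty=xs_0$.
\end{proof}

The hypothesis can be arranged as follows. Let $W$ be irreducible and $s_0\in J\subsetneq S$. Choose a shortest path $s_0,c_1,\ldots,c_k$ in the diagram from $s_0$ to $S\setminus J$, and put
$$
d_J=c_k\cdots c_1.
$$
Each of $d_J$ and $d_Js_0$ has a unique reduced word, which begins outside $J$. So they are the shortest elements of $W_Jd_J$ and $W_Jd_Js_0$. Passing to shortest coset representatives preserves the Bruhat order, and hence
\begin{equation}\label{stop}
xs_0\not<y\qquad\text{for all }x,y\in W_Jd_J.
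\end{equation}

\begin{proposition}\label{gap}
Let $(W,S)$ be irreducible, of rank at least three and not of type $A_3$. For every choice of $s_0$, the order $\preceq$ has a cover along which $\nu$ increases by two.
\end{proposition}
\begin{proof}
\noindent{\bf Case 1: some $b$ has $4\leq m(s_0,b)\leq\infty$.}
Take $J=\{s_0,b\}$, $x=d_J$ and $y=bs_0b\,d_J$. If $d_J=c$, the reduced words for $y$ are $bs_0bc$ and possibly $bs_0cb$. If $d_J=cb$, they are $bs_0bcb$ and possibly $bs_0cbc$ and $bcs_0bc$. Each contains $s_0$ once, so $\nu(y)=\nu(x)+2$. Now apply \eqref{stop} and Lemma~\ref{cover}.

\smallskip
From now on all labels at $s_0$ are at most $3$. A connected subdiagram $\{s_0,a,b\}$ that is not of type $A_3$ can be named so that $m(s_0,a)=3$ and one of Cases 2--4 holds. By Subsection~\ref{orders} we may work inside it.

\smallskip\noindent{\bf Case 2: $m(s_0,b)=3$ and $m(a,b)\geq3$.}
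Let $y=abs_0ab$, and delete its first $b$ to get $x=as_0ab=s_0as_0b$. The word for $y$ admits no braid move, so $\nu(y)=4$, while $\nu(x)=2$ by Lemma~\ref{tight}. Since $xs_0=(as_0a)(bs_0)$ has length $5=\ell(y)$, Lemma~\ref{cover} applies.

\smallskip\noindent{\bf Case 3: $m(s_0,b)=2$ and $m(a,b)\geq5$.}
Let $y=as_0baba$, and delete its first $b$ to get $x=as_0aba=s_0as_0ba$. Lemma~\ref{tight} gives $\nu(y)=5$ and $\nu(x)=3$. Since $xs_0=(as_0a)(bas_0)$ has length $6\geq\ell(y)$, Lemma~\ref{cover} applies.

\smallskip\noindent{\bf Case 4: $m(s_0,b)=2$ and $m(a,b)=4$.}
Here $W$ is the group of signed permutations of three coordinates. Identify $[w]$ with $w\cdot(2,2,1)$, where $s_0$ swaps the first two coordinates. A step in the Cayley graph of $(W^+,R)$ either negates the entry $\pm1$, or exchanges its absolute value with that of another entry, leaving the signs in place. Write bars for minus signs. Up to swapping the first two coordinates, the levels of $\nu$ are
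$$
\begin{array}{c|c|c|c|c|c|c}
0&1&2&3&4&5&6\\ \hline
221&22\bar1&21\bar2&2\bar1\bar2&2\bar2\bar1&\bar1\bar2\bar2&\bar2\bar2\bar1\\
 &212&2\bar12&2\bar21&1\bar2\bar2&\bar2\bar21& \\
 & & &1\bar22&\bar1\bar22& &
\end{array}
$$
There is an arrow $2\bar2\bar1\to\bar2\bar2\bar1$. The differences between $2\bar2\bar1$ and the three vectors of level $5$ are $(3,0,1)$, $(4,-1,1)$ and $(4,0,-2)$. None is a multiple of a root, so the arrow is a cover.

\smallskip
In the remaining cases every connected triple containing $s_0$ has type $A_3$, and so $|S|\geq4$.

\smallskip\noindent{\bf Case 5: $s_0$ is an end of such a triple.}
Call the triple $J=\{s_0,a,b\}$, with $a$ in the middle. Let $y=as_0ba\,d_J$, and delete its first $b$ to get $x=as_0a\,d_J=s_0as_0\,d_J$. The projections $aba\,d_J$ and $a\,d_J$ are reduced, so $\nu(y)=\nu(x)+2$ by Lemma~\ref{tight}. Now apply \eqref{stop} and Lemma~\ref{cover}.

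\smallskip\noindent{\bf Case 6: $s_0$ is the middle of every such triple.}
The diagram is then a star, and we may assume that it is $D_4$ with center $s_0$. Identify $[w]$ with $w\cdot(2,1,1,0)$. A step in the Cayley graph either exchanges the absolute values of the entry $\pm2$ and an entry $\pm1$, leaving the signs in place, or replaces an entry $\pm1$ by $0$ and the former $0$ by either of $\pm1$. In particular, it changes each coordinate by at most one.

Let $x=1102$ and $y=\bar1\bar102$. The paths
$$
2110,\ 2101,\ 1102\qquad\text{and}\qquad 2110,\ 2011,\ 1012,\ 0\bar112,\ \bar1\bar102
$$
show that $\nu(x)=2$ and $\nu(y)\leq4$. On a path to $y$ with at most three steps, the first coordinate would run through $2,1,0,-1$. Only the first step would move the entry $\pm2$, and that step cannot bring it to the last place. So $\nu(y)=4$.

The reflection in $\theta=e_1+e_2$ gives an arrow $x\to y$. Suppose $x\to z\to y$, by reflections in roots $\beta$ and $\gamma$. Then $\beta,\gamma,\theta$ are coplanar and pairwise non-proportional, so they lie in a subsystem of type $A_2$. Choose signs so that $\theta=\beta+\gamma$, and hence $\langle\theta,\beta\rangle=1$ for the standard inner product. From $x-z=\langle x,\beta\rangle\beta$ and $x-y=2\beta+2\gamma$ we get $\langle x,\beta\rangle=2$. But $x=\theta+2e_4$ makes $\langle x,\beta\rangle$ odd. So $x\to y$ is a cover.
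\end{proof}

One might hope to rescue Q5 for the classical alternating group by using the nonpure shellability of Bj\"orner and Wachs \cite{BW}. This fails as well.

\begin{example}
Let $W=\sym_7$ and $s_0=(1,2)$. Here $\nu(w)$ is the number of inversions of $w$ minus the number of its left-to-right minima after the first entry; see \cite{RR} or \cite[\S2.2]{BRR}. The Bruhat interval from $x=5732614$ to $y=5763412$ has length three, with $\nu(x)=11$ and $\nu(y)=15$. Its proper part is the following cycle, read row by row, with the values of $\nu$ as subscripts:
$$
\begin{array}{llll}
5762314_{13},&5762413_{14},&5742613_{12},&5743612_{13},\\
5734612_{13},&5736412_{14},&5736214_{12},&5763214_{13}.
\end{array}
$$
All ten permutations are shortest in their cosets, and a relation in $\preceq$ implies a Bruhat relation between shortest representatives. So the open interval from $[x]$ to $[y]$ is this cycle with the two edges of constant $\nu$ removed. It consists of two disjoint paths with three edges each, and is not shellable in either sense.
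\end{example}

\section{The case of a simply-laced diagram}\label{weak}

The counterexamples in this section come from the longest element $w_0$ of a finite Coxeter group. If $s\in S$ occurs in the reduced words of $t\in\T$, then $tw_0\leq sw_0$. Hence
\begin{equation}\label{upward}
s\in N(w_0)\ \text{ and }\ s\leq t\quad\Longrightarrow\quad t\in N(w_0).
\end{equation}

\subsection{Palindromes revisited}

\begin{theorem}\label{determine}
For $W=\sym_6$ and $s_0=(2,3)$, the even permutations $645321$ and $654231$ have the same set $\Pal_L$. For $W=\sym_n$ with $n\geq7$, the map $w\mapsto\Pal_L(w)$ is injective on $\alt_n$ if and only if $s_0$ is a leaf.
\end{theorem}
\begin{proof}
Write $\sigma_i=(i,i+1)$ in $\sym_6$, so that $s_0=\sigma_2$. We first show that $\sigma_2$ occurs at most six times in a reduced word for $w_0$; such multiplicities are studied in general in \cite{GGJNP}. As the word is multiplied out, each $\sigma_2$ exchanges two values $i<j$ and raises the sum of the first two entries by $j-i$. The total increase is $11-3=8$. No pair is exchanged twice, and only five pairs have $j-i=1$, so seven occurrences would contribute at least $9$.

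The three reduced words for $w_0$ with subscripts
$$
123212432543212,\qquad 321232432543212,\qquad 521232432125432
$$
each contain $\sigma_2$ six times, so they are tight. Their first letters show that $\sigma_1,\sigma_3,\sigma_5\in N(w_0)$. On the other hand, $\sigma_2w_0$ and $\sigma_4w_0=w_0\sigma_2$ have the same value of $\nu$ as $w_0$. By \eqref{upward},
$$
N(w_0)=\T\setminus\{\sigma_2,\sigma_4\}.
$$
This set is stable under conjugation by $\sigma_2$, so $N(\sigma_2w_0)=N(w_0)=N(w_0\sigma_2)$. Since $w_0\sigma_2=645321$ and $\sigma_2w_0=654231$, the first assertion follows from \eqref{PN}.

For $n\geq7$, every non-leaf node is the second node from one end of a subdiagram of type $A_5$, so injectivity fails by Subsection~\ref{orders}. For a leaf it holds by Corollary~\ref{finitelabels}.
\end{proof}

\subsection{Meets and inclusions}

\begin{theorem}\label{meets}
Suppose the diagram of $(W,S)$ is connected, has at least two nodes, has all edge labels equal to $3$, and contains no triangle. The following are equivalent.
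\begin{enumerate}
\item[(i)] $\Pal_L(u)\subseteq\Pal_L(w)$ implies $u\leq_{RW}w$, for all $u,w\in W^+$.
\item[(ii)] The weak order on $W^+$ is a meet-semilattice.
\item[(iii)] $W$ has type $A$ and $s_0$ is a leaf.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, (iii) implies (i) and (ii). Suppose (iii) fails. If $s_0$ has two neighbors, it is the middle of a subdiagram $A_3=D_3$. Otherwise, follow the diagram from $s_0$ to the first branch node. In both cases Subsection~\ref{orders} lets us assume that $W$ has type $D_n$ with $n\geq3$, its diagram being a path $s_0,\ldots,s_{n-3}$ with two further nodes $s_{n-2},s_{n-1}$ attached to $s_{n-3}$. In particular $w_0s_0w_0=s_0$.

Removing the first letter $s$ from a reduced word for $w_0$ and appending $w_0sw_0$ gives another reduced word for $w_0$, with the same number of letters $s_0$. By repeating this, any $s\in\bar S$ can be brought to the front of a tight word. Thus $\bar S\subseteq N(w_0)$. For $x=w_0(\bar S)$, it follows from \eqref{upward} that $N(x)\subseteq N(w_0)$.

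The element
$$
x^{-1}w_0=s_0\cdots s_{n-3}\,s_{n-2}s_{n-1}\,s_{n-3}\cdots s_0
$$
has exactly two reduced words, each containing $s_0$ twice. So $\nu(x)+\nu(x^{-1}w_0)=\ell(w_0)-2$. However, $s_0$ lies in a subdiagram of type $A_3$, whose longest element has the reduced words $121321$, $212321$ and $323123$. One of these contains $s_0$ three times, and it extends to a reduced word for $w_0$. Hence $\nu(w_0)\leq\ell(w_0)-3$ and $x\not\leq_{RW}w_0$, so (i) fails.

Every $s\in\bar S$ lies below both $x$ and $w_0$ in the weak order. A meet $[z]$ of $[x]$ and $[w_0]$ would therefore have every $s\in\bar S$ as a left descent of $z$. Then $x\leq z$ and $\nu(x)\leq\nu(z)$, which forces $[z]=[x]$. This contradicts $x\not\leq_{RW}w_0$, so (ii) fails.
\end{proof}

Theorem~\ref{main} gives a sufficient condition for affirmative answers to Q1, Q2 and Q4, and Theorems~\ref{determine} and~\ref{meets} show that it is necessary within the families they treat. The following remains open.

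\begin{question}
For each of Q1, Q2 and Q4, is there a condition on the diagram of an arbitrary pair $(W,s_0)$ that is both necessary and sufficient for an affirmative answer?
\end{question}

\begin{thebibliography}{99}

\bibitem{Allcock} D. Allcock, Reflection centralizers in Coxeter groups, {\it Transform. Groups} {\bf 18} (2013), 599--613.

\bibitem{BFL} S. Billey, C. K. Fan and J. Losonczy, The parabolic map, {\it J. Algebra} {\bf 214} (1999), 1--7.

\bibitem{BB} A. Bj\"orner and F. Brenti, {\it Combinatorics of Coxeter groups}, Graduate Texts in Mathematics {\bf 231}, Springer, 2005.

\bibitem{BW} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and posets I, {\it Trans. Amer. Math. Soc.} {\bf 348} (1996), 1299--1327.

\bibitem{BRR} F. Brenti, V. Reiner and Y. Roichman, Alternating subgroups of Coxeter groups, {\it J. Combin. Theory Ser. A} {\bf 115} (2008), 845--877. Numbering follows arXiv:math/0702177.

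\bibitem{Brink96} B. Brink, On centralizers of reflections in Coxeter groups, {\it Bull. London Math. Soc.} {\bf 28} (1996), 465--470.

\bibitem{Brink98} B. Brink, The set of dominance-minimal roots, {\it J. Algebra} {\bf 206} (1998), 371--412.

\bibitem{Deodhar} V. Deodhar, On the root system of a Coxeter group, {\it Comm. Algebra} {\bf 10} (1982), 611--630.

\bibitem{GGJNP} C. Gaetz, Y. Gao, P. Jiradilok, G. Nenashev and A. Postnikov, Repeatable patterns and the maximum multiplicity of a generator in a reduced word, arXiv:2204.03033.

\bibitem{Humphreys} J. E. Humphreys, {\it Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{RR} A. Regev and Y. Roichman, Permutation statistics on the alternating group, {\it Adv. in Appl. Math.} {\bf 33} (2004), 676--709.

\end{thebibliography}

\end{document}
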